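\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}

\title{The characteristic classes of unstable spherical fibrations}
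\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n$ and every odd prime $p$, we compute the mod $p$ cohomology ring and the $p$-local cohomology groups of the classifying space of oriented fibrations with fiber $S^n$. When $n$ is even there are infinitely many unstable generators, which we construct from James--Hopf invariants of the cohomotopy Euler class. We deduce the $SO(n+1)$-equivariant Borel cohomology of the components of the free iterated loop space $\Map(S^n,S^n)$ of degree prime to $p$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and write $H^*$ for mod $p$ cohomology. Let $G_{n+1}=SG(n+1)$ be the monoid of degree one self-maps of $S^n$, and $F_n=SF(n)$ the submonoid of pointed maps. Thus $BG_{n+1}$ classifies oriented fibrations with fiber $S^n$, and $BF_n$ classifies those with a section.

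Extending \cite{BO}, Levy and Wu \cite{LW} computed an associated graded of the mod $2$ cohomology of $Z^{S^n}_{hSO(n+1)}$ for generalized Eilenberg--Mac Lane spaces $Z$, as a first step towards general targets. They asked what happens at odd primes and for other representations. The most basic finite target is $Z=S^n$. Here the degree one component is $G_{n+1}$, which acts on every $Z^{S^n}$, and its Borel construction is the fiber of $BSO(n+1)\to BG_{n+1}$. Behind this case lies an older problem: to find all characteristic classes of spherical fibrations of a fixed dimension.

After work of Milnor \cite{Milnor} and Gitler--Stasheff \cite{GS}, the stable version of that problem was solved by Milgram \cite{Milgram} at the prime $2$, and by Tsuchiya \cite{Ts} and May \cite[II]{CLM} at odd primes. At the prime $2$, or when $n$ is odd, the homology of $F_n$ embeds in that of $F=\operatorname{colim}F_n$. The mod $p$ problem is then governed by the stable one (see \cite[II, \S5]{CLM}), and we claim no novelty for its solution in these cases. For $n$ even and $p$ odd, stabilization has a large kernel. F.~Cohen determined the Pontryagin ring $H_*F_n$ in 1976 \cite[IV]{CLM}, but to our knowledge the cohomology of $BF_n$ and $BG_{n+1}$ has remained unknown.

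Our main result settles this remaining case, and determines all odd torsion for every $n$. To state it, we use two kinds of elementary differential graded algebras, which go back to Cartan \cite{Cartan}.
\begin{itemize}
\item For $m$ even, $\Pi(m)=\Zp[q]\otimes\Lambda[b]$, with $|q|=m$ and $dq=pb$.
\item For $m\geq2$, $\Gamma(m)$ has generators $u,v$ with $|u|=m$ and $du=pv$. It is exterior on the odd generator and a divided power algebra over $\Zp$ on the even generator $x$, with $d\gamma_j(x)=\gamma_{j-1}(x)dx$.
\end{itemize}

The factors are indexed by Dyer--Lashof sequences $I=(\varepsilon_1,s_1,\dots,\varepsilon_l,s_l)$, where $l\geq1$, $\varepsilon_i\in\{0,1\}$ and $s_i\geq1$. Let $I'$ be $I$ with its first pair deleted, and put
\[|I|=\sum_i(2s_i(p-1)-\varepsilon_i),\qquad \ex(I)=2s_1-|I'|.\]
Let $\cI(m,j)$ be the set of $I$ with $s_i\leq ps_{i+1}-\varepsilon_{i+1}$ for $i<l$, $\ex(I)>m$ and $s_l\leq j$. Call $I\in\cI(m,j)$ \emph{extremal} if $\ex(I)=m+1$ and either $m=0$, $l\geq3$ or $m>0$, $l\geq2$. Let $\cJ(m,j)$ consist of the nonextremal $I\in\cI(m,j)$ with $\varepsilon_1=0$. Set
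\[\cC_j=\bigotimes_{s=1}^j\Pi(2s(p-1))\otimes\bigotimes_{I\in\cJ(0,j)}\Gamma(|I|),\qquad
\cU_k=\bigotimes_{I\in\cJ(2k-1,2k-1)}\Gamma(|I|+2k-1).\]

\begin{mainthm}\label{A}
Let $k\geq1$, let $e$ be a cycle of degree $2k$, and let $(X,\cM)$ be a column of the table
\[\begin{array}{c|cccc}
X&BF_{2k-1}&BG_{2k}&BF_{2k}&BG_{2k+1}\\ \hline
\cM&\cC_{k-1}&\cC_{k-1}[e]&\cC_{k-1}[e]\otimes\cU_k&\cC_{k-1}[e^2]\otimes\cU_k.
\end{array}\]
Then $H^*X\cong\cM/p$ as graded rings, and $H^*(X;\Zp)\cong H^*(\cM)$ as graded groups. The polynomial generators of $H^*X$ are the Wu classes $q_1,\dots,q_{k-1}$ and, where present, the Euler class $e$ or its square.
\end{mainthm}

For example, $\cC_0=\Zp$ and $\cU_1=\Gamma(2p-1)$. So for fibrations with fiber $S^2$, the cohomology away from $2$ vanishes in odd degrees, and
\[H^{2m}(BG_3;\mathbb Z[\tfrac12])\cong\bigoplus_{\substack{0\leq j\leq m\\ j\equiv m\bmod2}}\mathbb Z[\tfrac12]/(j).\]

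We prove Theorem \ref{A} with the bar spectral sequence. In the stable case this is a spectral sequence of Hopf algebras, and its differentials are given by Dyer--Lashof operations for the composition product. Neither structure is available for $F_{2k}$. Instead we construct enough characteristic classes, and enough relations among them, to force every differential.

\begin{mainthm}\label{B}
Let $n=2k$. There are a class $\kappa\in H^{np-1}(BF_n)$ and linear maps
\[\Phi_r:H^j(B\Sigma_r)\to H^{j+rn}(BF_n),\qquad r\geq2,\]
with the following properties.
\begin{enumerate}
\item Every value of $\Phi_r$ of even degree has trivial $p$th power.
\item The generators of $\cU_k/p$ in $H^*BF_n$ can be taken to be $\kappa$ and sums of values of the $\Phi_r$. The generators of $\cC_{k-1}/p$ can be taken to come from $BF$.
\item These generators of $\cU_k/p$ vanish on $BG_n$. The corresponding generators of $H^*BG_{n+1}$ vanish on all oriented topological $S^n$-bundles.
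\end{enumerate}
\end{mainthm}

Thus the new classes obstruct both desuspending a fibration and replacing it by a fiber bundle. To define them, we view the diagonal of a pointed spherical fibration $S$ as a stable map $S^0\to S$, take its fiberwise James--Hopf invariants, and pull back total powers of the Thom class. This plays the role of the equivariant evaluation in \cite{LW}, where total squares are pulled back along evaluation at antipodal points.

We then return to Borel cohomology. Write $\Map_d$ for the space of maps of degree $d$, with the group acting on the source.

\begin{mainthm}\label{C}
Let $n\geq1$ and $k=\lceil n/2\rceil$, and let $d$ be prime to $p$. Then $H^*(\Map_d(S^n,S^n)_{hSO(n+1)})$ is a free module over the quotient
\[\Fp[p_1,\dots,p_{k-1}]/(q_1,\dots,q_{k-1})\]
of $H^*BSO(n+1)$. A basis has the Poincar\'e series of the free graded commutative algebra $K_n$ on the following generators: one of degree $|I|$ for each $I\in\cI(0,k-1)$ not of the form $(1,s)$, and, if $n$ is even, one of degree $|I|+n-1$ for each $I\in\cI(n-1,n-1)$.
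\end{mainthm}

Here $p_i$ and $q_i$ are the elementary symmetric functions of $t_1^2,\dots,t_{k-1}^2$ and of $t_1^{p-1},\dots,t_{k-1}^{p-1}$. Corollary \ref{reps} extends the theorem to all oriented representations of compact Lie groups.

We do not determine the $2$-primary torsion of these spaces, or the full action of the Steenrod algebra. Two further questions remain.

\begin{question}
Are any of the generators of $\cU_k/p$ nonzero on $BSTop(2k+1)$? They would detect Euclidean bundles which contain no disk bundle.
\end{question}

\begin{question}
What replaces Theorem \ref{C} when $p$ divides $d$?
\end{question}

\subsection*{Outline of the paper}
Section \ref{pont} recalls the stable results and describes the Pontryagin rings we need. Section \ref{classes} constructs $\Phi_r$ and $\kappa$. Section \ref{bar} proves Theorem \ref{B} and the mod $p$ part of Theorem \ref{A}. Section \ref{torsion} proves the $p$-local part, and Section \ref{borel} proves Theorem \ref{C}.

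\subsection*{Notation}
\begin{enumerate}
\item $QX=\Omega^\infty\Sigma^\infty X$ and $D_rX=(X^{\wedge r})_{h\Sigma_r}$.
\item $\Sym$ denotes the free graded commutative algebra.
\item The cohomology suspension $\sigma:\tilde H^*X\to\tilde H^*(\Sigma\Omega X)$ is restriction along the counit. It preserves degrees, and $\sigma a$ pairs with $H_{|a|-1}\Omega X$.
\item For a Thom class $U$, the Wu and Euler classes are defined by $P^sU=q_sU$ and $U^2=eU$. Classes pulled back from $BF$ are called \emph{stable}.
\item The map $G_n\to F_n$ is unreduced suspension.
\item An extremal sequence with $\varepsilon_1=1$ is called \emph{critical}.
\end{enumerate}

\section{Pontryagin rings}\label{pont}

In this section we describe the homology of $F_{2k-1}$, $G_{2k}$ and $F_{2k}$ in a form suited to computing cohomology suspensions.

\subsection*{Known results}

\begin{theorem}[{\cite[I, \S4 and III, \S3]{CLM}}]\label{loops}
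For $m>0$, $H_*QS^m$ is free graded commutative on the fundamental class $\iota$ and the classes $Q^I\iota$, $I\in\cI(m,\infty)$. If $2j+1>m$, then $H_*\Omega^{2j+1-m}S^{2j+1}$ maps isomorphically onto the subalgebra generated by $\iota$ and the $Q^I\iota$ with $I\in\cI(m,j)$. For $m=0$ the same holds for the components of zero, with generators $Q^I[1]*[-p^l]$ and no class $\iota$.
\end{theorem}

Put $x_I=Q^I[1]*[1-p^l]\in H_*F$.

\begin{theorem}[{Tsuchiya \cite{Ts}, May \cite[II, \S\S5--6]{CLM}}]\label{stable}\leavevmode
\begin{enumerate}
\item Under composition, $H_*F$ is free graded commutative on the $x_I$, $I\in\cI(0,\infty)$.
\item The homology suspensions of the $x_I$ with $I$ not critical are linearly independent in $H_*BF$.
\item $H^*BF$ is the tensor product of $\Fp[q_1,q_2,\dots]$, an exterior algebra and a divided power algebra.
\item The image of $H^*(F/SO)\to H^*F$ is the Hopf kernel of $H^*F\to H^*SO$.
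\end{enumerate}
\end{theorem}

By Theorem \ref{loops}, $H_*F_{2j+1}$ embeds in $H_*F$ and contains the $x_I$ with $I\in\cI(0,j)$. Comparing Poincar\'e series shows that it is free on these classes.

For connected $X$ we use the James--Hopf maps $j_r:\Sigma^\infty QX\to\Sigma^\infty D_rX$, which split $\Sigma^\infty QX$ as $\bigvee_{r\geq1}\Sigma^\infty D_rX$ \cite{CMT}. On the configuration space model of $QX$ they are natural transformations of continuous pointed functors, and $j_r$ is constant on $X$ for $r\geq2$. So they can be applied fiberwise, and they commute with the assembly maps $K\wedge QX\to Q(K\wedge X)$ and $K\wedge D_rX\to D_r(K\wedge X)$.

Finally, let $m$ be even and let $w:S^{2m-1}\to S^m$ be the Whitehead square. The product of the suspension map and $\Omega w$ is a $p$-local equivalence
\begin{equation}\label{serre}
S^{m-1}\times\Omega S^{2m-1}\to\Omega S^m
\end{equation}
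\cite{Serre}. Let $\rho:\Omega S^m\to S^{m-1}$ be the resulting $p$-local projection. The stabilization $\Omega S^m\to QS^{m-1}$ factors through $\rho$, since it is a loop map and $w$ is stably trivial.

\subsection*{The Euler section}
Let $n=2k$ and $B=BF_n$, and let $S$ be the universal pointed $S^n$-fibration over $B$. Constructions on $S$ are made fiberwise. We write $\tilde H^*_B(-)$ for the cohomology of a total space relative to its base section.

\begin{definition}
Since $\Sigma^\infty S$ is invertible, there is a fiberwise stable map $\omega:S^0\to S$, unique up to homotopy, such that $1\wedge\omega$ is the diagonal $\Delta:S\to S\wedge S$. This is the cohomotopy Euler class. We also regard $\omega$ as a section of the total space $\cE$ of $QS$.
\end{definition}

Pulling back $U\wedge U$ along $\Delta$ shows that the stable map $\omega$ satisfies $\omega^*U=e$. As $QS^n$ is simply connected, we may take the section $\omega$ to be pointed. The zero section gives $\Omega\cE\simeq QS^{n-1}\rtimes F_n$. We write $\Omega\omega=(h,\mathrm{id})$, where $h:F_n\to QS^{n-1}$.

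\begin{lemma}\label{trivial}
Let $F_n$ act on $QS^{n-1}=\Omega QS^n$ by $f\mapsto\Omega Qf$, or on $QS^{n-1}=\Omega^nQS^{2n-1}$ by precomposition. In both cases $\tilde H_*F_n$ acts by zero on $H_*QS^{n-1}$.
\end{lemma}
\begin{proof}
Both action maps are homotopic to stabilization followed by the smash product action of $F$. Since stabilization factors through $\rho$, the images of $H_*F_n$ and $H_*F_{n-1}$ in $H_*F$ agree. So it is enough to treat $F_{n-1}$, acting by $f\mapsto Qf$. By the James--Hopf splitting we may replace $QS^{n-1}$ by $D_rS^{n-1}$. The action then factors as
\[(F_{n-1})_+\wedge D_rS^{n-1}\to D_r((F_{n-1})_+\wedge S^{n-1})\xrightarrow{D_ra}D_rS^{n-1},\]
where $a$ is evaluation. The map $H_*(D_ra)$ depends only on $H_*(a)$, and $a$ agrees in homology with the projection.
\end{proof}

It follows that $H_*\Omega\cE\cong H_*QS^{n-1}\otimes H_*F_n$ as Hopf algebras, so $h_*$ is a map of Hopf algebras. The suspension of a class $\alpha\in\tilde H^*_B(QS)$ is primitive and vanishes on the second factor. Hence
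\begin{equation}\label{susp}
\langle\sigma\omega^*\alpha,x\rangle=\langle\sigma(\alpha|_{QS^n}),h_*x\rangle,\qquad x\in H_*F_n.
\end{equation}
In particular, $\langle\sigma e,x\rangle$ is the coefficient of $\iota$ in $h_*x$.

The commutativity of $H_*F_n$ is due to Cohen \cite[IV]{CLM}. We need the following version of his result. Its proof uses the description of the Hopf invariant by nullhomotopies of diagonals, for which see \cite{BS}.

\begin{proposition}\label{ring}
Stabilization and $h$ induce an isomorphism of Hopf algebras from $H_*F_n$ onto the subalgebra
\[H_*F_{n-1}\otimes H_*\Omega^nS^{2n-1}\subset H_*F\otimes H_*QS^{n-1}.\]
Moreover, $H_*G_n$ maps isomorphically onto $H_*F_{n-1}\otimes\Lambda[\iota]$.
\end{proposition}
\begin{proof}
The map is one of Hopf algebras, so we need only identify it additively. Choose a nullhomotopy of the reduced diagonal of $S^1$. It induces one for each suspension $S^1\wedge A$, including $S^n$. For $f:S^1\wedge A\to S^n$, the map $\Delta f=(f\wedge f)\Delta$ thus has two nullhomotopies. They glue to a map $S^2\wedge A\to S^{2n}$. This construction is natural in $A$, so it is represented by a map
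\[\lambda:\Omega S^n\to\Omega^2S^{2n}.\]
For $f:S^{2n-1}\to S^n$, the reduced diagonal of the cone of $f$ factors through the resulting map $S^{2n}\to S^n\wedge S^n$. So on $\pi_{2n-2}$ the map $\lambda$ is the Hopf invariant, up to sign.

Identify $QS^n$ with $\Omega^nQ(S^n\wedge S^n)$. Then $F_n$ acts by $g\mapsto(f\wedge f)gf^{-1}$, and $\omega$ is the fixed point $\Delta$. Therefore the loop $h(f)\circ f$ is obtained by gluing the two nullhomotopies above. That is, $f\mapsto h(f)\circ f$ is the stabilization of $\Omega^{n-1}\lambda$. By Lemma \ref{trivial}, this map induces $h_*$.

Now localize at $p$, and put $\lambda'=\Omega\rho\circ\lambda:\Omega S^n\to\Omega S^{2n-1}$. It has the same stabilization as $\lambda$. The composite $\lambda'\circ\Omega w$ has degree $\pm2$ on the bottom cell. It is thus an equivalence, as $H^*(\Omega S^{2n-1};\Zp)$ is a divided power algebra. By \eqref{serre},
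\[(\rho,\lambda'):\Omega S^n\to S^{n-1}\times\Omega S^{2n-1}\]
is an equivalence. Looping $n-1$ times and applying Theorem \ref{loops} proves the first statement.

The composite $F_{n-1}\to G_n\to F_n$ is homotopic to suspension. Since $\lambda$ is null on $S^{n-1}$, it induces the inclusion of the first tensor factor. The clutching map $\tau:S^{n-1}\to SO(n)\to G_n$ of $TS^n$ has degree $\pm2$ after evaluation at a point. Hence $G_n\simeq S^{n-1}\times F_{n-1}$ at $p$, by multiplication. As $TS^n$ is stably trivial with Euler number $2$, the class of $\tau$ maps to $\pm2\iota$.
\end{proof}

\subsection*{Generators}
For $M=F_{2k-1}$, $G_{2k}$ or $F_{2k}$, the ring $H_*M$ is now free graded commutative on specified generators. These are the $x_I$ with $I\in\cI(0,k-1)$, together with $\iota$ in the last two cases, and the $Q^I\iota$ with $I\in\cI(2k-1,2k-1)$ in the last case. Call $\iota$ and the $x_{(\varepsilon,s)}$ \emph{special}, and the other generators \emph{ordinary}. A generator is extremal or critical if its index is.

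\begin{lemma}\label{count}
For $\varepsilon\in\{0,1\}$, the rule $I\mapsto I'$ gives a bijection from the extremal generators with $\varepsilon_1=\varepsilon$ to the ordinary generators of odd degree. A generator of degree $2s-1$ corresponds to one of degree $2ps-1-\varepsilon$.
\end{lemma}
\begin{proof}
Let $m=0$ or $2k-1$, let $J=(\varepsilon_2,s_2,\dots)$, and let $I=(\varepsilon,s,J)$. We have $|J|=2ps_2-\varepsilon_2-\ex(J)$. So the condition $s\leq ps_2-\varepsilon_2$ is equivalent to
\begin{equation}\label{excess}
\ex(I)\leq\ex(J)-\varepsilon_2.
\end{equation}
Also, $\ex(I)=m+1$ exactly when $|J|+m=2s-1$. This shows that the rule is well defined and injective, and gives the degrees. Conversely, suppose that $\ex(J)>m$ and $|J|+m$ is odd. Then $\ex(J)-\varepsilon_2$ is at least $m$ and is congruent to $m+1$ mod $2$. So \eqref{excess} holds with $\ex(I)=m+1$.
\end{proof}

Modulo $p$, a divided power algebra on one generator is truncated polynomial of height $p$ on the $\gamma_{p^i}$. So for $X=BM$, the algebra generators of $\cM/p$ in Theorem \ref{A} correspond to the noncritical generators of $H_*M$, with degrees raised by one. The special generators give $q$, $b$ and $e$. The ordinary nonextremal ones give $u$ and $v$. The remaining ones give the $\gamma_{p^i}$ with $i\geq1$.

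\section{Fiberwise James--Hopf invariants}\label{classes}

In this section we construct the classes of Theorem \ref{B} and compute their suspensions. We keep $n=2k$ and $B=BF_n$.

\subsection*{Construction and relations}
Since $n$ is even, the spherical fibration $S^{\wedge r}$ over $B\times B\Sigma_r$ is oriented. Its Thom class $U_r$ is the pullback of the external total power of $U$, and
\[\tilde H^*_B(D_rS)=H^*(B\times B\Sigma_r)\,U_r.\]

\begin{definition}
For $r\geq2$, let $\omega_r:S^0\to D_rS$ be the fiberwise stable map given by the section $\omega:S^0\to QS$ followed by $j_r$. For $c\in H^*(B\times B\Sigma_r)$, set
\[\Phi_r(c)=\omega_r^*(cU_r)\in H^{|c|+rn}(B).\]
\end{definition}

For a class $a$ of even degree on a space $X$, let $\St_r(a)\in H^{r|a|}(X\times B\Sigma_r)$ be its internal total power. Define $\chi_r\in H^*(B\times B\Sigma_r)$ by $\St_r(U)=\chi_rU$.

\begin{lemma}\label{chi}
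We have $\Phi_r(c\chi_r)=0$ for all $c$.
\end{lemma}
\begin{proof}
By the definition of $\omega$, the composite
\[S\xrightarrow{1\wedge\omega}S\wedge QS\to Q(S\wedge S)\]
is fiberwise homotopic to $\Delta$ followed by the inclusion $S\wedge S\to Q(S\wedge S)$. It is therefore killed by $j_r$. Since $j_r$ commutes with assembly, the stable composite
\[S\xrightarrow{1\wedge\omega_r}S\wedge D_rS\to D_r(S\wedge S)\]
is null. The second map is induced by the diagonal $S\to S^{\wedge r}$, which pulls $U_r$ back to $\St_r(U)$. So the class $c\,U_r\wedge U_r$ pulls back first to $U\wedge c\chi_rU_r$, and then to $U\,\Phi_r(c\chi_r)$. The Thom isomorphism finishes the proof.
\end{proof}

\begin{proposition}\label{powers}
If $c$ has even degree, then $\Phi_r(c)^p=0$.
\end{proposition}
\begin{proof}
The map $\omega^*:\tilde H^*_B(S)\to H^*B$ sends $aU$ to $ae$. It commutes with Steenrod operations because it comes from a stable map. It preserves products because $U^2=eU$. The coefficients of $\St_r$ with respect to a basis of $H^*B\Sigma_r$ are cohomology operations, hence polynomials in Steenrod operations \cite{Cartan}. So they commute with $\omega^*$, and $\St_r(e)=\chi_re$.

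Applying the external total power to $U^2=eU$ now gives
\[U_r^2=\St_r(e)U_r=e\chi_rU_r.\]
By Lemma \ref{chi}, $\omega_r^*$ kills $(cU_r)^p$. The $p$th power of an even class is its top Steenrod power, so $\Phi_r(c)^p=\omega_r^*((cU_r)^p)=0$.
\end{proof}

\begin{lemma}\label{vanish}
All values of $\Phi_r$ vanish on $BG_n$.
\end{lemma}
\begin{proof}
Over $BG_n$, the fibration $S$ is an unreduced suspension, and its second pole is a section $a:S^0\to S$. Sliding towards $a$ along suspension lines gives $\Delta\simeq1\wedge a$. So $\omega$ factors through $S\to QS$, on which $j_r$ is null.
\end{proof}

\subsection*{Identification of the classes}
Let $\cI^\circ$ be obtained from $\cI(n-1,n-1)$ by removing the sequences with $\ex(I)=n$ and $\varepsilon_1=1$. The removed sequences are the critical ones and $(1,k)$.

\begin{proposition}\label{detect}\leavevmode
\begin{enumerate}
\item For $I\in\cI^\circ$ there is a sum $\phi_I$ of classes $\Phi_r(c)$, $c\in H^*B\Sigma_r$, such that $\sigma\phi_I$ vanishes on all $x_J$, and $\langle\sigma\phi_I,Q^J\iota\rangle=\delta_{IJ}$ for $J\in\cI^\circ$.
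\item There is a class $\kappa\in H^{np-1}B$, vanishing on $BG_n$, with $\langle\sigma\kappa,\beta Q^k\iota\rangle=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The homology suspension sends $Q^I\iota$ to $\pm Q^I\iota_n\in H_*QS^n$, where $\iota_n$ is the fundamental class. If $\ex(I)>n$, this is a free generator. If $\ex(I)=n$ and $\varepsilon_1=0$, it is the $p$th power of the even class $Q^{I'}\iota_n$, and \eqref{excess} shows that $I'$ is empty or lies in $\cI^\circ$. So the $Q^I\iota_n$ with $I\in\cI^\circ$ are distinct generators or iterated $p$th powers of even generators. They are thus linearly independent, and have degree greater than $n$.

In those degrees $H^*QS^n$ is spanned by the restrictions of the classes $j_r^*(cU_r)$, with $r\geq2$ and $c\in H^*B\Sigma_r$. The claim follows from \eqref{susp}.

(2) By Proposition \ref{ring}, $H_*(F_n,G_n)$ vanishes below degree $np-2$, and is spanned in that degree by $\beta Q^k\iota$. The $s$th quotient in the bar filtration of $(BF_n,BG_n)$ has homology
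\[\Sigma^s\bigl((\tilde H_*F_n)^{\otimes s}/(\tilde H_*G_n)^{\otimes s}\bigr),\]
which vanishes below degree $np-3+2s$. So suspension is an isomorphism $H_{np-2}(F_n,G_n)\to H_{np-1}(BF_n,BG_n)$. Let $\kappa$ be the image of the dual relative class.
\end{proof}

\section{The bar spectral sequence}\label{bar}

In this section we show that the relations found above account for all differentials in the bar spectral sequence.

Let $M$ be a connected monoid of finite type such that $H_*M$ is free graded commutative, and let $X=BM$. Let $L\subset\tilde H^*\Sigma M$ be the suspended dual of the indecomposables of $H_*M$. It lies in degrees at least $2$. The bar filtration $*=X_0\subset X_1=\Sigma M\subset\cdots$ gives a spectral sequence of algebras \cite{RS}
\[E_2=\operatorname{Ext}_{H_*M}(\Fp,\Fp)=\Sym(L)\ \Longrightarrow\ H^*X.\]
Here $L$ is the part of filtration one, and the edge map is $\sigma$. Degrees will always mean total degrees. Put
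\[W=\sigma(\tilde H^*X),\qquad Y=\{\sigma y: y\in\tilde H^{\ev}X,\ y^p=0\},\]
and let $Y^{[p]}\subset\Sym^p(L)$ be the vector space of $p$th powers of elements of $Y$.

\begin{proposition}\label{recognition}
Suppose that $\dim(L/W)^N\leq\dim(Y^{[p]})^{N+1}$ for all $N$. Then:
\begin{enumerate}
\item $E_2=E_{p-1}$, and $d_{p-1}$ induces an isomorphism $L/W\to Y^{[p]}$.
\item Choose homogeneous classes $a_i,z_i,y_i\in H^*X$, with $y_i^p=0$, whose suspensions are bases of $W^{\ev}/Y$, $W^{\odd}$ and $Y$ respectively. Then
\[H^*X=\Fp[a_i]\otimes\Lambda[z_i]\otimes\Fp[y_i]/(y_i^p).\]
In particular, $\ker\sigma$ consists of the decomposables.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume inductively that $L^{<N}$ survives to $E_{p-1}$. Classes of degree $N$ and filtration at least two are polynomials in $L^{<N}$, so they also survive to $E_{p-1}$. A differential $d_r$ with $r<p-1$ which ends in filtration $p$ starts in filtration at least two. Hence $(Y^{[p]})^{N+1}$ injects into $E_{p-1}$.

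By the definition of $Y$, this subspace vanishes in $E_\infty$. The last differential that can reach it is $d_{p-1}$, from filtration one. The source of that differential is a subspace of $L^N$ containing $W^N$, and $d_{p-1}W=0$. The assumed inequality forces the source to be all of $L^N$, and $d_{p-1}$ to map $(L/W)^N$ isomorphically onto $(Y^{[p]})^{N+1}$. This proves (1).

Now $E_{p-1}$ is the Koszul complex of a regular sequence in $\Sym(W)$, so $E_p=\Sym(W)/(Y^{[p]})$. This is generated by permanent cycles, and so equals $E_\infty$. The algebra in (2) therefore maps onto $H^*X$, and has the same Poincar\'e series.
\end{proof}

From now on $M$ is $F_{2k-1}$, $G_{2k}$ or $F_{2k}$. Let $T\to X$ be the natural map from $BSO(2k-1)$ in the first case, and from $BSO(2k)$ in the others. In the first case, every mention of $e$ is to be omitted.

\begin{proposition}\label{modp}
The hypothesis of Proposition \ref{recognition} holds, and
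\begin{equation}\label{even}
L^{\ev}=W^{\ev}=Y\oplus\langle\sigma q_1,\dots,\sigma q_{k-1},\sigma e\rangle,
\end{equation}
where the listed classes are independent. Moreover $H^*X\cong\cM/p$, with $\cM$ as in Theorem \ref{A}.
\end{proposition}
\begin{proof}
The suspensions of stable classes vanish on $\iota$ and the $Q^I\iota$. By Theorem \ref{stable}(2), they realize every functional on the span of the noncritical $x_I$. By Proposition \ref{detect}, the suspensions of $e$, $\kappa$ and the $\phi_I$ realize every functional on the span of the other noncritical generators. So $\dim(L/W)^N$ is at most the number of critical generators of degree $N-1$.

Let $\nu(s)$ be the number of ordinary generators of degree $2s-1$. By Lemma \ref{count}, $L/W$ is concentrated in degrees of the form $2ps-1$, and
\[\dim(L/W)^{2ps-1}\leq\nu(s).\]

Critical generators have even degree, so $L^{\ev}$ is spanned by the suspensions of stable classes, of $e$, and of the even $\phi_I$. By Theorem \ref{stable}(3) and Proposition \ref{powers}, it is therefore spanned by $Y$, $\sigma e$ and the $\sigma q_s$. For $s\geq k$, the class $q_s$ vanishes on $BF_{2k-1}$ by instability. Since $H_*M$ and $H_*F_{2k-1}$ have the same image in $H_*F$, we get $\sigma q_s=0$ in $L$. The classes $q_1,\dots,q_{k-1},e$ match the special generators of odd degree. Hence
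\[\dim Y^{2s}\geq\nu(s).\]

So Proposition \ref{recognition} applies, and it shows that both inequalities are equalities. This gives \eqref{even}. It also shows that the generators of $H^*X$ match the noncritical generators of $H_*M$, and hence match the generators of $\cM/p$.
\end{proof}

For $M=F_{2k}$, the same count shows that in Proposition \ref{recognition}(2) we may use $e$, $\kappa$, the $\phi_I$, and suitable stable classes.

\begin{proposition}\label{oddG}
Let $A=H^*BF_{2k}$ and $A'=H^*BG_{2k+1}$. Then $A$ is free over $A'$ on $1$ and $e$, and $A'\cong(\cC_{k-1}[e^2]\otimes\cU_k)/p$.
\end{proposition}
\begin{proof}
The fiber inclusion of $S^{2k}\to BF_{2k}\to BG_{2k+1}$ classifies $TS^{2k}$. So $e$ restricts to twice a generator, and the first claim is the Leray--Hirsch theorem. Stable classes lie in $A'$.

Write $e^2=ae+b$ with $a,b\in A'$. The class $a$ is stable, since $A^{2k}$ is spanned by $e$ and stable classes. Conjugation by a reflection preserves $A'$ and negates $e$. It fixes stable classes, because the classifying space of unoriented stable spherical fibrations is an $H$-space. Thus $a=0$ and $e^2\in A'$.

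For $g=\kappa$ or $\phi_I$, write $g=g'+eg''$ with $g',g''\in A'$. Then $g'$ agrees with $g$ modulo decomposables. If $g$ is even, then $0=g^p=(g')^p+e\cdot e^{p-1}(g'')^p$, so $(g')^p=0$. We may therefore replace each generator $g$ by $g'$. This gives $A=A_0[e]$, where $A_0\subset A'$ and $A_0\cong(\cC_{k-1}\otimes\cU_k)/p$. Now $A_0[e^2]\subset A'$, and $1,e$ is a basis of $A$ over both rings. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) is Proposition \ref{powers}, and part (2) was noted after Proposition \ref{modp}. The vanishing on $BG_n$ is Lemma \ref{vanish} and Proposition \ref{detect}(2).

Let $E\to Z$ be an oriented topological $S^n$-bundle. Its pullback to $E$, pointed by the diagonal, is the fiberwise compactification of an $\mathbb R^n$-bundle. After choosing a zero section, this is equivalent to the unreduced suspension of the complement of that section. So $E\to BF_n$ factors through $BG_n$, and each $g=g'+eg''$ vanishes on $E$. By the Leray--Hirsch theorem, $g'$ vanishes on $Z$.
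\end{proof}

\section{Torsion}\label{torsion}

In this section we lift the mod $p$ calculation to a quasi-isomorphism of $p$-local cochain complexes. We keep $M$, $X$ and $T$, and put $A=H^*X$.

The classes $q_1,\dots,q_{k-1},e$ are algebraically independent in the polynomial ring $H^*T$. By Proposition \ref{modp}, the nilradical $\mathfrak n$ of $A$ is therefore the kernel of $A\to H^*T$. Its even elements have trivial $p$th power, so $Y=\sigma(\mathfrak n^{\ev})$.

We use Browder's formula for the higher Bocksteins of an even class,
\begin{equation}\label{browder}
\beta_{r+1}(y^{p^r})=y^{p^r-1}\beta y.
\end{equation}
It holds in the Bockstein spectral sequence of any space when $p$ is odd; see \cite{Browder} and \cite[\S6]{May}.

\subsection*{Elementary complexes}
A \emph{realization} of $\Pi(m)$ or $\Gamma(m)$ is a chain map to $C^*(X;\Zp)$ whose induced map on mod $p$ cohomology is a ring homomorphism. That homomorphism then carries the derivation $\partial=d/p$ to $\beta$.

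\begin{lemma}\label{realize}
Every class of even degree $m>0$ in $A$ is the image of $q$ under a realization of $\Pi(m)$. Every class in $\mathfrak n^{\odd}$ or $\mathfrak n^{\ev}$ of degree $m$ is the image of $u$ under a realization of $\Gamma(m)$ which sends all elements of positive degree into $\mathfrak n$.
\end{lemma}
\begin{proof}
We denote the given class by $q$ or $u$. If $p^r$ exactly divides $j$, then \eqref{browder} gives $\beta_{r+1}(q^j)=(j/p^r)q^{j-1}\beta q$. So there are $p$-local cochains $g_j$ and $g_j'$, lifting $q^j$ and $q^{j-1}\beta q$, with $\delta g_j=pjg_j'$. These realize $\Pi(m)$.

Suppose that $u$ is even. Make $T\to X$ a cofibration. Since $H^{\odd}T=0$, we have $\tilde H^{\ev}(X/T)=\mathfrak n^{\ev}$. A class $y$ in this group has $y^p=0$, so by \eqref{browder} the class $y^{p-1}\beta y$ is a Bockstein in $X/T$. Starting from $y_0=u$, we can thus choose $y_i\in\mathfrak n$ with
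\[\beta y_{i+1}=-y_i^{p-1}\beta y_i.\]
The elements $\gamma_{p^i}(u)$ of $\Gamma(m)/p$ satisfy the same equations for $\partial$. So $\gamma_{p^i}(u)\mapsto y_i$ and $v\mapsto\beta u$ define a ring map carrying $\partial$ to $\beta$. To realize it, lift the image of $\gamma_j(u)$ to a cochain $g_j$, and send $\gamma_{j-1}(u)v$ to $\delta g_j/p$.

Suppose that $u$ is odd. Lift it to a cochain $\tilde u$, write $\delta\tilde u=pg_1$, and put $\tilde y_0=[g_1]\in H^*(X;\Zp)$. The divided power algebra on $v$ has generators $\gamma_{p^i}$ and relations $\gamma_{p^i}^p=pc_i\gamma_{p^{i+1}}$, where the $c_i$ are units. An even torsion class vanishes on $T$, so its reduction lies in $\mathfrak n$, and its $p$th power is divisible by $p$. We can therefore choose torsion classes with
\begin{equation}\label{divided}
\tilde y_i^p=pc_i\tilde y_{i+1}.
\end{equation}
They define a ring map from the divided power algebra to $H^*(X;\Zp)$. Choose cocycles $g_j$ representing the images of the $\gamma_j(v)$, with $g_0=1$ and $g_1$ as above. Write $g_1g_j=(j+1)g_{j+1}+\delta w_j$, with $w_0=0$. Then $\gamma_j(v)\mapsto g_j$ and $u\gamma_j(v)\mapsto\tilde ug_j-pw_j$ is a realization.
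\end{proof}

We fix these realizations. In both parities, write $y_i(u)\in\mathfrak n$ for the image of $\gamma_{p^i}$ of the even generator.

\begin{lemma}\label{transpotence}
If $u$ is odd, there is $\varphi\in L$ such that $d_{p-1}\varphi=(\sigma y_i(u))^p$ and $\beta\varphi=-c_i\,\sigma y_{i+1}(u)$.
\end{lemma}
\begin{proof}
The bar filtration is multiplicative. So $\tilde y_i^p$ is represented by a $p$-local cocycle $g$ which vanishes on $X_{p-1}$, and whose reduction represents $(\sigma y_i(u))^p$. By \eqref{divided}, $g=pc_ig'+\delta w$, where $g'$ represents $\tilde y_{i+1}$. Modulo $p$ we have $\delta w=g$. So $w|_{X_1}$ defines a class $\varphi\in L$ with the stated differential. On $X_1$ we have $\delta w=-pc_ig'$, which gives its Bockstein.
\end{proof}

\subsection*{Choosing the generators}
Choose a set $R_1$ of odd classes $u\in A$ such that the $\beta\sigma u$ form a basis of $\beta W^{\odd}$. Choose a set $R_0$ of even classes $u\in\mathfrak n$ such that the $\beta\sigma u$ form a basis of $\beta Y$. Put
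\[\cM'=\Zp[e]\otimes\bigotimes_{s<k}\Pi(|q_s|)\otimes\bigotimes_{u\in R_0\cup R_1}\Gamma(|u|).\]
The Euler class is integral. Multiplying the realizations in a fixed order gives a chain map $\cM'\to C^*(X;\Zp)$, which induces a ring map $f:\cM'/p\to A$.

\begin{proposition}\label{model}
The map $f$ is an isomorphism.
\end{proposition}
\begin{proof}
By Proposition \ref{recognition}(2) and \eqref{even}, it is enough to prove two statements:
\begin{itemize}
\item the $\sigma y_i(u)$ form a basis of $Y$;
\item the $\beta\sigma q_s$ for $s<k$, the $\beta\sigma u$ for $u\in R_0$, and the $\sigma u$ for $u\in R_1$ form a basis of $W^{\odd}$.
\end{itemize}

The Bockstein pairs off all generators of $H_*M$ other than $\iota$, by changing $\varepsilon_1$. Hence
\begin{equation}\label{acyclic}
\ker(\beta|L^{\odd})=\beta L^{\ev}\subset W,\qquad Z:=\ker(\beta|L^{\ev})=\beta L^{\odd}\oplus\langle\sigma e\rangle.
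\end{equation}
For even $N$ it follows that
\begin{equation}\label{dim}
\dim(\beta L^{N-1}/\beta W^{N-1})=\dim(L/W)^{N-1}=\dim Y^{N/p},
\end{equation}
where the last term is zero if $p\nmid N$.

Let $N$ be even, and assume both statements in degrees below $N$. By Proposition \ref{recognition}(2), $f$ is an isomorphism between the subalgebras generated by the elements of degree less than $N$. Let $z_1',\dots,z_t'$ be the classes $y_{i+1}(u)$ of degree $N$, where $i\geq0$, and let $z_1,\dots,z_t$ be their predecessors $y_i(u)$. By induction the $\sigma z_j$ form a basis of $Y^{N/p}$. Each $\beta z_j'$ is decomposable, so $\sigma z_j'\in Y\cap Z$.

We claim that the $\sigma z_j'$ are independent modulo $\beta W^{N-1}$. A relation among them gives an equation
\[\sum_ja_jz_j'=\beta z+f(D),\]
with $a_j\in\Fp$, $z\in A$, and $D\in\cM'/p$ decomposable. Let $\zeta_j\in\cM'/p$ be the generator mapping to $z_j'$. The element $\partial(\sum a_j\zeta_j-D)$ is killed by $f$. It lies in the subalgebra generated in degrees less than $N$, so it is zero.

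Suppose that $\zeta_j$ belongs to a factor $\Gamma(m)/p$ with $m$ even, and project onto that factor. There $\partial$ is injective in positive even degrees, so $a_j\zeta_j$ is decomposable. Hence $a_j=0$.

For the remaining $j$, take $\varphi_j$ as in Lemma \ref{transpotence}. There are unit multiples $a_j'$ of the $a_j$ with $\beta(\sum a_j'\varphi_j-\sigma z)=0$. By \eqref{acyclic}, $\sum a_j'\varphi_j\in W$. Applying $d_{p-1}$ gives $\sum a_j'(\sigma z_j)^p=0$. So all $a_j$ vanish, proving the claim.

By \eqref{dim}, the $\sigma z_j'$ and the $\beta\sigma u$ with $u\in R_1$ of degree $N-1$ are $\dim\beta L^{N-1}$ independent elements of $(Y\cap Z)^N$. As $\sigma e\notin Y$, they form a basis of that space by \eqref{acyclic}, and $Z=(Y\cap Z)\oplus\langle\sigma e\rangle$ in degree $N$. Adding the $\sigma u$ with $u\in R_0$ of degree $N$ gives a basis of $Y^N$.

By \eqref{even}, the space $\beta L^N\cong L^N/Z^N$ now has as a basis the $\beta\sigma q_s$ and the $\beta\sigma u$, $u\in R_0$, of degree $N+1$. By \eqref{acyclic}, this space is the kernel of $\beta$ on $W^{N+1}$. Adding the $\sigma u$ with $u\in R_1$ of degree $N+1$ gives a basis of $W^{N+1}$. This completes the induction.
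\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The mod $p$ statements are Propositions \ref{modp} and \ref{oddG}. For the first three columns, Proposition \ref{model} shows that $\cM'\to C^*(X;\Zp)$ is a quasi-isomorphism, since both sides have cohomology of finite type.

The algebras $\cM'/p$ and $\cM/p$ have generators in the same degrees. The algebra $\Gamma(m)/p$ has one generator in degree $m$ and none below. So by induction on $m$, the factor $\Gamma(m)$ occurs equally often in $\cM'$ and in $\cM$. Thus $\cM'\cong\cM$.

For the last column, the $p$-local Leray--Hirsch theorem gives
\[H^j(BF_{2k};\Zp)\cong H^j(BG_{2k+1};\Zp)\oplus H^{j-2k}(BG_{2k+1};\Zp).\]
The two corresponding complexes $\cM$ satisfy the same relation. The result follows by induction on $j$ and cancellation of finitely generated $\Zp$-modules.
\end{proof}

\section{The Borel cohomology of self-maps of a sphere}\label{borel}

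In this section we prove Theorem \ref{C}. Postcomposition with a map of degree $d$ is an equivariant $p$-local equivalence $\Map_1\to\Map_d$, so we take $d=1$. The Borel construction is then
\[G_{n+1}/SO(n+1)\simeq F_n/SO(n),\]
the fiber of $T=BSO(n)\to BF_n$. We use the notation of Section \ref{bar} for $M=F_n$, and regard elements of $L$ as primitives of $H^*F_n$.

A connected bicommutative Hopf algebra $H$ over $\Fp$ splits naturally as an evenly graded Hopf algebra $H_+$ tensored with the exterior algebra on its odd primitives \cite{MM}. By \eqref{even},
\begin{equation}\label{split}
H^*F_n=K\otimes\Lambda[\sigma q_1,\dots,\sigma q_{k-1},\sigma e],\qquad K=(H^*F_n)_+\otimes\Lambda(Y),
\end{equation}
where $e$ is omitted for odd $n$. The Poincar\'e series of $K$ is that of $K_n$.

\begin{lemma}\label{extend}
Every class in $K$ extends over $F_n/SO(n)$.
\end{lemma}
\begin{proof}
A class $y\in\mathfrak n$ lifts to $H^*(BF_n,T)$, so $\sigma y$ extends over the fiber. This deals with $Y$.

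The algebra $(H^*F_n)_+$ is generated by the image of $(H^*F)_+$ and, for even $n$, by $h^*(H^*QS^{n-1})_+$. Since $H^*SO$ is exterior on odd primitives, $(H^*F)_+$ maps trivially to it. By Theorem \ref{stable}(4), these classes extend over $F/SO$.

Let $n$ be even, and let $\cE_0$ be the total space of $S$. The fiber of $\cE_0\to\cE$ is the fiber $P$ of $S^n\to QS^n$. Let $i:QS^{n-1}\to P$ be the connecting map. By the proof of Lemma \ref{vanish}, $\omega$ lifts to $\cE_0$ over $T$, and so induces a map $F_n/SO(n)\to P$. Its restriction to $F_n$ is $\Omega\omega$ followed by $\Omega\cE\to P$. This composite is $ih$, because the zero section lies in $\cE_0$.

By the Wang sequence of the principal fibration $QS^{n-1}\to P\to S^n$, the kernel of $i_*$ is the ideal $(\iota)$. As $\iota$ is odd, $(H^*QS^{n-1})_+$ annihilates this ideal, and so lies in the image of $i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
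Consider the Serre spectral sequence of $F_n\to F_n/SO(n)\to T$. By Lemma \ref{extend}, $K$ consists of permanent cycles. The other generators in \eqref{split} transgress to $q_1,\dots,q_{k-1},e$. These form a homogeneous system of parameters in the polynomial ring $H^*T$, and hence a regular sequence. Therefore
\[E_\infty=H^*T/(q_1,\dots,q_{k-1},e)\otimes K.\]
The first factor is the ring in the theorem, and is the image of $H^*BSO(n+1)$. Lifts of a basis of $K$ form a basis over it.
\end{proof}

Put $f_s=q_s\in H^*BSO(n+1)$ for $s<k$. Put $f_k=e$ if $n$ is odd, and $f_k=p_k$ if $n$ is even. For an $E_\infty$-algebra $C$ over $C^*(BSO(n+1);\Fp)$, let $C/(f_1,\dots,f_k)$ be the derived tensor product over $C$ of the cofibers of multiplication by the $f_s$.

\begin{corollary}\label{reps}
Let $V$ be the representation given by a homomorphism of compact Lie groups $G\to SO(n+1)$, and let $d$ be prime to $p$. There is an equivalence of $C^*(BG;\Fp)$-modules
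\[C^*(\Map_d(S(V),S^n)_{hG};\Fp)\simeq K_n\otimes C^*(BG;\Fp)/(f_1,\dots,f_k).\]
\end{corollary}
\begin{proof}
First let $G=SO(n+1)$. The $f_s$ vanish on the Borel construction, so the unit of its cochain algebra extends over the cofiber of each $f_s$. Multiply these extensions together, and then by the basis of Theorem \ref{C}. This gives a map from the right side to the left. It is an equivalence, because the $f_s$ form a regular sequence whose quotient is the ring of Theorem \ref{C}. The general case follows by Eilenberg--Moore base change along $BG\to BSO(n+1)$.
\end{proof}

\end{document}
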